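\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem*{theorem}{Theorem}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\es}{(\,)}
\newcommand{\code}[1]{\lfloor #1\rfloor}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\Fin}{\mathcal{D}}
\newcommand{\Gp}{\mathcal{G}^{+}}
\newcommand{\Gm}{\mathcal{G}^{-}}
\newcommand{\Red}{\mathsf{red}}
\newcommand{\Exp}{\mathsf{exp}}
\newcommand{\cu}{\mathtt{Y}}

\title{Infinitary Intersection Types from Finite Derivations:\\
a Short Proof of Vial's Answer to Klop's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vial proved that a term of the infinitary calculus $\Lambda^{001}$ is
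weakly normalizing exactly when it has an approximable and unforgetful
derivation in his system of sequence types. We give a short,
self-contained proof of this theorem. Only finite derivations are reduced
or expanded, each time along finitely many steps. Infinite derivations
are handled as unions of increasing sequences. Residuals, the separate
typing of infinite normal forms and infinitary subject expansion are no
longer needed.
\end{abstract}

\section{Introduction}

A $\lambda$-term is \textbf{hereditary head-normalizing (HHN)} when head
reduction brings it to the form $\lambda x_1\ldots x_p.y\,t_1\ldots t_q$,
does the same for each $t_i$, and so on at every depth. Its B\"ohm tree
then has no $\bot$, and is a normal form of the infinitary calculus
$\Lambda^{001}$ of Kennaway, Klop, Sleep and de Vries~\cite{KKSV}.

Intersection types~\cite{CD} capture the usual notions of normalization,
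and Klop asked whether they capture this one. Tatsuta~\cite{Tatsuta}
showed that the HHN terms are not recursively enumerable, which rules out
typability in a finitary system. Vial~\cite{Vial16} gave a positive answer
with a coinductive system in which an intersection is a \emph{sequence}
of types. He proved that a term is \textbf{weakly normalizing (WN)} in
$\Lambda^{001}$ if and only if it has a derivation that is
\emph{approximable} (exhausted by its finite approximations) and
\emph{unforgetful} (a polarity condition on empty intersections).

To our knowledge, the only proof of this theorem is Vial's, detailed in
the long version~\cite[Theorem~4]{Vial21}. It reduces infinite derivations
by means of residuals, and shows that approximability survives by studying
which symbols of a derivation depend on one another. It then types
infinite normal forms by solving a system of coinductive equations, and
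proves the solution approximable by assigning a degree to each symbol.
Last, it carries this derivation backwards along an infinite reduction, by
truncating it, changing its subject, expanding, and taking a join.

Other characterizations of the same terms are known. They use a countable
family of types~\cite{Tatsuta}, the Taylor expansion~\cite{CV}, or, in
recent work of Cerda and Dal Lago, intersection types guarded by tropical
grades~\cite{CDL1,CDL2}. These results concern other formalisms, whereas
we keep Vial's system and his validity condition.

\subsubsection*{Contributions}

We prove Vial's theorem for all terms of $\Lambda^{001}$, together with
the equivalence with HHN stated in~\cite{Vial21}. No result
of~\cite{Vial16,Vial21} is assumed. The proof has two main points.
\begin{itemize}
\item An approximable derivation is the union of an increasing sequence of
finite ones. So it is enough to reduce and expand \emph{finite}
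derivations monotonically. Both operations come from one table of four
lines, and preservation of approximability needs no further argument.
\item A WN term can be typed directly. For each $n$, we build a finite
derivation that follows its head normal forms down to depth $n$. These
derivations increase with $n$, so their union is approximable by
construction. This single induction replaces the typing of normal forms,
the proof of its approximability and infinitary subject expansion.
\end{itemize}

Several ingredients are borrowed. From Vial~\cite{Vial16} come the
monotonicity of reduction and expansion, the coding of positions as
tracks, the idea of joining expanded finite derivations, and the use of
unforgetfulness on a head normal form. Termination by decreasing size is
the standard argument for non-idempotent types~\cite{Gardner,Carvalho}.
Our types for head normal forms are shaped like the principal types of
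approximate normal forms~\cite{CDV}. Writing derivations as finite
approximants of terms follows~\cite{Mazza,MPV}. What we add is the
arrangement that makes these ingredients sufficient.

\subsubsection*{Outline}

An example is discussed in \S\ref{secInformal}, and the definitions are
given in \S\ref{secRigid}. Finite derivations are reduced and expanded in
\S\ref{secDyn}. We show that typable terms normalize in \S\ref{secApprox},
and the converse in \S\ref{secTyping}, which ends with the theorem.

\section{Informal Discussion}\label{secInformal}

This section is only motivation. We write $k\cdot T$ for the type $T$
placed at index $k$ of a sequence, and $\es$ for the empty sequence.

Let $\cu=(\lambda x.f(xx))(\lambda x.f(xx))$, so that $\cu\to f\,\cu$. We
can type $f\,\cu$ while ignoring its argument, by giving $f$ the type
$\es\to\alpha$. One expansion step yields a finite derivation $P^0$ of
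$\cu:\alpha$. Once $P^n$ is known, we type $f\,\cu$ again, now with $P^n$
for the argument and $U=(2\cdot\alpha)\to\alpha$ for $f$, and we expand to
get $P^{n+1}$. With suitable indices $k_0,k_1,\ldots$, the conclusion of
$P^n$ is
\[
f:\bigl(k_0\cdot U,\ \ldots,\ k_{n-1}\cdot U,\
k_n\cdot(\es\to\alpha)\bigr)\vdash\cu:\alpha .
\]
If expansion is monotone, the $P^n$ increase. The empty sequence of stage
$n$ is filled at stage $n+1$, so their union proves
$f:(k_m\cdot U)_{m\in\bbN}\vdash\cu:\alpha$, where no argument is ignored.
The limit $f(f(f\ldots))$ played no part.

It matters that the derivations increase, and not merely their
conclusions. Take the infinite term $u=g\,u\,u$, a term $\Omega$ with no
head normal form, and $V=(2\cdot\alpha)\to(2\cdot\alpha)\to\alpha$. The
judgment $g:(k\cdot V)_{k\geqslant2}\vdash g\,u\,\Omega:\alpha$ is
exhausted by conclusions of finite derivations: type more and more of $u$,
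and move the head occurrence of $g$, which ignores $\Omega$, to ever
larger indices. In an increasing sequence of derivations, that occurrence
has to keep its index.

\section{The Rigid Type System}\label{secRigid}

Positions are words of $\bbN^*$, with empty word $\epsi$, concatenation
$a\cdot b$ and length $|a|$. The \textbf{applicative depth} of a position
is the number of its letters that are $\geqslant2$. We fix an injection
$a\mapsto\code{a}$ from $\bbN^*$ to $\bbN\setminus\{0,1\}$.

\subsection{Infinitary Terms}

A \textbf{term} is a finite or infinite tree over the grammar
$t::=x\mid\lambda x.t\mid t\,t$, with countably many variables. The letter
$0$ leads to the body of an abstraction, and $1$ and $2$ to the two sides
of an application. We only consider terms of $\Lambda^{001}$: each
infinite branch contains the letter $2$ infinitely often. As usual, bound
variables may be renamed, and enough fresh variables are available.

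Every term has the form $\lambda x_1\ldots x_p.u\,t_1\ldots t_q$, where
the $x_i$ are distinct and $u$ is a variable or a redex. In the first case
it is a \textbf{head normal form (HNF)} with \textbf{arguments}
$t_1,\ldots,t_q$. In the second case, contracting $u$ is a
\textbf{head step}.

The \textbf{depth} of a $\beta$-step $t\to t'$ is the applicative depth of
its redex. A step of depth $\geqslant d$ changes no symbol of applicative
depth $<d$. A reduction sequence is \textbf{strongly converging} if it is
finite, or if it has length $\omega$ and its depths tend to infinity. Each
position then stabilizes, which defines the limit. A term is \textbf{WN}
if it starts such a sequence whose limit has no redex. We write $\to^*$
for finite reductions.

\begin{defi}
An \textbf{unfolding} of $t$ is a family of finite reductions
\[
t_w\ \to^*\ h_w=\lambda x_1\ldots x_p.\,y\;t_{w\cdot1}\ldots t_{w\cdot q}
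\qquad(w\in W)
\]
such that $t_\epsi=t$. Here $p$, $q$, $y$ and the $x_i$ depend on $w$, and
$W\subseteq\bbN^*$ is the tree in which the children of $w$ are
$w\cdot1,\ldots,w\cdot q$. A term is \textbf{HHN} if it has an unfolding
made of head steps.
\end{defi}

\begin{lem}\label{lemUnfold}
A term is WN if and only if it has an unfolding.
\end{lem}

\begin{proof}
Take a strongly converging sequence from $t$ to a normal form. After some
term $h$ of the sequence, no step has depth $0$. A head redex of $h$ would
survive in the limit, so $h$ is a HNF. The remaining steps take place in
its arguments. Those in the $i$-th argument converge strongly to the
$i$-th argument of the limit, which is normal. Thus $t$ reduces finitely
to a HNF with WN arguments, and iterating gives an unfolding.

Conversely, perform the reductions of an unfolding level by level. After
the levels $<d$, the current term has no redex of applicative depth $<d$,
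and the finitely many $t_w$ with $|w|=d$ are disjoint subterms of it, at
applicative depth $d$. Level $d$ therefore consists of finitely many steps
of depth $\geqslant d$. The whole sequence converges strongly, and its
limit has no redex at any depth.
\end{proof}

\subsection{Rigid Types}

A \textbf{sequence} is a family $(X_k)_{k\in K}$ with
$K\subseteq\bbN\setminus\{0,1\}$. The elements of $K$ are its
\textbf{tracks}. We write $\es$ for the empty sequence and $(k\cdot X)$
for a sequence with one track. Sequences are \textbf{disjoint} if they
share no track, and then $\uplus$ denotes their union.

\textbf{Types} are generated coinductively by
\[
T::=\alpha\mid F\to T,\qquad F::=(T_k)_{k\in K},
\]
where $\alpha$ is a type variable. They are labelled trees: from the root
of $(T_k)_{k\in K}\to T$, the letter $k$ leads to $T_k$ and the letter $1$
to $T$. No branch may end in $1^\omega$, so each type is of the form
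$F_1\to\cdots\to F_m\to\alpha$.

A \textbf{context} $C$ maps each term variable to a sequence of types.
Disjointness and $\uplus$ are defined pointwise, and $C-x$ is $C$ with
$C(x)$ reset to $\es$. We identify a type, a sequence of types or a
context with the set of its labelled positions, which gives a meaning to
$\subseteq$ and $\bigcup$. The operations $\to$, $\uplus$, $C-x$, $C(x)$
and the formation of sequences are then monotone and commute with
increasing unions.

\subsection{Rigid Derivations}

\textbf{Derivations} are the finite or infinite trees built from the rules
\[
\frac{}{x:(k\cdot T)\vdash x:T}
\qquad
\frac{C\vdash t:T}{C-x\vdash\lambda x.t:C(x)\to T}
\qquad
\frac{C\vdash t:(T_k)_{k\in K}\to T\quad(D_k\vdash u:T_k)_{k\in K}}
     {C\uplus\biguplus_{k\in K}D_k\vdash t\,u:T}
\]
where, in the last rule, $C$ and the $D_k$ must be pairwise disjoint. The
premise of an abstraction has position $0$. Those of an application have
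positions $1$ and $k\in K$. The context and the type \emph{of} a
derivation are those of its conclusion.

We denote derivations ending with these rules by $x^{k:T}$, $\lambda x.P$
and $P\,S$, where $S=(S_k)_{k\in K}$ is the sequence of argument
derivations. Such an expression is \textbf{correct} if it obeys the rules.

A \textbf{biposition} of $P$ is a position of $P$ together with a position
in the context or in the type found there. A derivation is \textbf{finite}
if it has finitely many bipositions, that is, if it has finitely many
rules and its axioms carry finite types. Its \textbf{size} $|P|$ is then
its number of rules, and, by induction, its context is empty on every
variable that is not free in the typed term. We write $\Fin(t)$ for the
set of finite derivations of $t$.

For two derivations of the same term, $P\leqslant P'$ means that every
biposition of $P$ is a biposition of $P'$ and carries the same symbol. In
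other words, each position of $P$ is a position of $P'$, and the context
and the type of $P$ there are included in those of $P'$. For sequences of
derivations, $S\leqslant S'$ means that each track $k$ of $S$ is a track
of $S'$ and $S_k\leqslant S'_k$. Since each rule computes its conclusion
monotonically,
\begin{equation}\tag{M}\label{M}
\begin{aligned}
x^{k:T}\leqslant x^{k':T'}&\iff k=k'\text{ and }T\subseteq T',\\
\lambda x.P\leqslant\lambda x.P'&\iff P\leqslant P',\\
P\,S\leqslant P'\,S'&\iff P\leqslant P'\text{ and }S\leqslant S'.
\end{aligned}
\end{equation}
A renaming of bound variables is applied to all of $\Fin(t)$ at once. It
preserves the order, the sizes, and the context and type of each
derivation.

\section{Dynamics}\label{secDyn}

All derivations in this section are finite.

\begin{defi}
A \textbf{transfer} from $t$ to $t'$ is a monotone map
$\Fin(t)\to\Fin(t')$ that preserves the context and the type of every
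derivation.
\end{defi}

\subsection{Moving a Redex through a Rule}

Fix a redex $(\lambda x.r)s$, named so that $x$ is not bound in $r$, and
neither $x$ nor any variable bound in $r$ is free in $s$. If $u$ is a
subterm of $r$, every derivation of $(\lambda x.u)s$ has the form
$(\lambda x.R)\,S$, which we abbreviate to $\pair{R}{S}$. Below, $R$ and
the $R_j$ are derivations of subterms of $r$, while $Q$ and the members of
$S$ and of the $S^j$ are derivations of $s$.

\begin{lem}\label{lemTable}
In each line below, one side is correct if and only if the other is, and
the two sides then have the same context and the same type.
\begin{align}
\pair{x^{k:T}}{(k\cdot Q)}&\ \sim\ Q
  &&\text{($T$ the type of $Q$)}\label{l1}\\
\pair{y^{k:T}}{\es}&\ \sim\ y^{k:T}
  &&(y\neq x)\label{l2}\\
\pair{\lambda y.R}{S}&\ \sim\ \lambda y.\pair{R}{S}
  &&\text{($y$ bound in $r$)}\label{l3}\\
\pair{R_1\,(R_j)_{j\in J}}{\textstyle\biguplus_{j\in\{1\}\cup J}S^j}
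  &\ \sim\ \pair{R_1}{S^1}\,\bigl(\pair{R_j}{S^j}\bigr)_{j\in J}\label{l4}
\end{align}
In \eqref{l4}, we assume that the $S^j$ are pairwise disjoint and that
$S^j$ has the same tracks as $C_j(x)$, where $C_j$ is the context of
$R_j$.
\end{lem}

\begin{proof}
Lines \eqref{l1} and \eqref{l2} are read off the rules. In the other two,
let the $D_k$ be the contexts of the derivations of $s$ involved.

For \eqref{l3}, let $R$ have context $C$ and type $T$. As $y$ is not free
in $s$, every $D_k(y)$ is empty. So each side is correct exactly when
$C(x)$ is the sequence of the types of $S$, and $C-x$ and the $D_k$ are
pairwise disjoint. Both then have context $(C-x-y)\uplus\biguplus_kD_k$
and type $C(y)\to T$.

For \eqref{l4}, let $R_j$ have type $T_j$. The $C_j(x)$ are disjoint by
assumption. So each side is correct exactly when $T_1$ has the form
$(T_j)_{j\in J}\to T$, each $C_j(x)$ is the sequence of the types of
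$S^j$, and all the contexts $C_j-x$ and $D_k$ are pairwise disjoint. Both
then have the union of these contexts as context, and type $T$.
\end{proof}

\subsection{Monotone Subject Reduction and Expansion}

\begin{prop}\label{propTransfer}
If $t\to t'$, there is a transfer from $t$ to $t'$ and a transfer from
$t'$ to $t$. For a head step, the first one strictly decreases sizes.
\end{prop}

\begin{proof}
We begin with $t=(\lambda x.r)s$ and $t'=r[s/x]$, and treat all subterms
$u$ of $r$ together.

\smallskip\noindent\emph{Reduction.}
Every $\pair{R}{S}\in\Fin((\lambda x.u)s)$ is the left side of exactly one
line of Lemma~\ref{lemTable}. In \eqref{l4}, this is because the $C_j(x)$
partition the tracks of $S$, and $S^j$ is the corresponding restriction of
$S$. By induction on $R$, we define $\Red\pair{R}{S}\in\Fin(u[s/x])$ as
the right side of that line, with $\Red$ applied to the pairs displayed in
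\eqref{l3} and \eqref{l4}. By the lemma, the result is correct, with the
same context and type. The same induction gives
\[
|\Red\pair{R}{S}|\ \leqslant\ |R|+\textstyle\sum_k|S_k|\ <\ |\pair{R}{S}| .
\]
Monotonicity follows from \eqref{M}, again by induction. The only point to
check is in line \eqref{l4}: if $R_j\leqslant R'_j$ and $S\leqslant S'$,
then $C_j(x)\subseteq C'_j(x)$, and hence $S^j\leqslant S'^{\,j}$.

\smallskip\noindent\emph{Expansion.}
We read the table from right to left. For $a\in\bbN^*$ and
$P\in\Fin(u[s/x])$, we define
$\Exp_a(P)=\pair{R}{S}\in\Fin((\lambda x.u)s)$ by induction on $P$, so
that it has the context and the type of $P$, and every track of $S$ is of
the form $\code{a\cdot c}$.
\begin{itemize}
\item If $u=x$, take the left side of \eqref{l1} with $Q=P$ and
$k=\code{a}$.
\item If $u$ is another variable, take the left side of \eqref{l2}.
\item If $u$ is an abstraction and $P=\lambda y.P_0$, take the left side
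of \eqref{l3} with $\pair{R}{S}=\Exp_{a\cdot0}(P_0)$.
\item If $u$ is an application and $P=P_1\,(P_j)_{j\in J}$, take the left
side of \eqref{l4} with $\pair{R_j}{S^j}=\Exp_{a\cdot j}(P_j)$. The tracks
of $S^j$ are those of $C_j(x)$, since this pair is correct. They have the
form $\code{a\cdot j\cdot c}$, so the $S^j$ are disjoint.
\end{itemize}
In each case the right side of the line is correct, with the context and
type of $P$, so Lemma~\ref{lemTable} applies. The case used depends only
on $u$, and the track chosen in the first case only on $a$. Hence $\Exp_a$
is monotone, by induction and \eqref{M}. For $u=r$, the maps $\Red$ and
$\Exp_\epsi$ are the two transfers.

\smallskip\noindent\emph{Other positions.}
By \eqref{M}, a transfer $\phi$ between two terms yields transfers under
an abstraction, on the left of an application and on its right:
\[
\lambda y.P\mapsto\lambda y.\phi(P),\qquad
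P\,S\mapsto\phi(P)\,S,\qquad
P\,(S_k)_{k\in K}\mapsto P\,(\phi(S_k))_{k\in K}.
\]
We conclude by induction on the position of the redex. A head step needs
only the first two constructions, which preserve a strict decrease in
size.
\end{proof}

\section{Approximable Derivations and Unforgetfulness}\label{secApprox}

\subsection{Approximability}

\begin{defi}
A derivation $P$ is \textbf{approximable} if every finite set of its
bipositions is contained in some finite derivation $P'\leqslant P$.
\end{defi}

The \textbf{union} of an increasing sequence of derivations has the union
of their sets of positions. At each position, it has the union of their
contexts and the union of their types.

\begin{lem}\label{lemChain}
The approximable derivations of $t$ are exactly the unions of increasing
sequences in $\Fin(t)$.
\end{lem}

\begin{proof}
Let $P$ be approximable, and enumerate its bipositions, which are
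countably many. Choose successively finite $P^n\leqslant P$ containing the
$n$-th biposition and, if $n>0$, those of $P^{n-1}$. Being restrictions of
$P$, the $P^n$ increase, and their union is $P$.

Conversely, let $(P^n)$ be increasing in $\Fin(t)$. An increasing union of
types is a type. Indeed, each of its nodes is eventually present with a
fixed label, and a path $c\cdot1\cdots1$ that ends on a type variable at
one stage does so at all later stages.

Now fix a position of the union. For $n$ large, $P^n$ has a rule there.
The kind of rule is determined by $t$, and for an axiom the track does not
depend on $n$, by \eqref{M}. The equalities between types and contexts
required by the rule pass to the union, because their operations commute
with increasing unions. A track shared by the contexts of two premises
would already be shared in some $P^n$. So the union is a derivation. It is
approximable, since any finite set of its bipositions lies in some $P^n$.
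\end{proof}

\begin{corol}\label{corInv}
\begin{enumerate}
\item If $C\vdash t:T$ has an approximable derivation and $t\to t'$, then
so has $C\vdash t':T$.
\item Subderivations of an approximable derivation are approximable.
\end{enumerate}
\end{corol}

\begin{proof}
Write the derivation as the union of an increasing sequence $(P^n)$ in
$\Fin(t)$. For the first point, apply a transfer to each $P^n$ and take
the union. For the second, take the subderivations of the $P^n$ at the
given position, for $n$ large.
\end{proof}

\subsection{Unforgetfulness}

In a type $F_1\to\cdots\to F_m\to\alpha$, an empty $F_i$ is a
\textbf{negative} occurrence of $\es$. An occurrence of $\es$ inside a
member of some $F_i$ has the polarity opposite to the one it has in that
member.\footnote{This is the convention described in \S2.1 and at the
start of \S5.2 of~\cite{Vial16}. The displayed clause for $\es\to T$ in
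the latter section counts the occurrence with both signs. That is a
misprint: the normal form $\lambda x.y$ would then have no unforgetful
derivation.}
Let $\Gp$ be the set of types with no positive occurrence of $\es$, and
$\Gm$ the set of types with no negative one. Since an occurrence lies at
finite depth, $(\Gp,\Gm)$ is the largest pair of sets such that, for
$T=F_1\to\cdots\to F_m\to\alpha$:
\begin{itemize}
\item[(G$^+$)] if $T\in\Gp$, the members of each $F_i$ are in $\Gm$;
\item[(G$^-$)] if $T\in\Gm$, each $F_i$ is non-empty and its members are
in $\Gp$.
\end{itemize}

\begin{defi}
A derivation of $C\vdash t:T$ is \textbf{unforgetful} if $T\in\Gp$ and all
the members of all the $C(x)$ are in $\Gm$.
\end{defi}

\begin{prop}\label{propSound}
A term with an approximable unforgetful derivation is HHN.
\end{prop}

\begin{proof}
Let the derivation conclude with $C\vdash t:T$. By approximability, $t$
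has a finite derivation. By Proposition~\ref{propTransfer}, its size
bounds the number of head steps from $t$. So head reduction reaches a HNF
$h=\lambda x_1\ldots x_p.y\,t_1\ldots t_q$. By Corollary~\ref{corInv},
$C\vdash h:T$ has an approximable derivation, necessarily of the form
\[
\lambda x_1\ldots\lambda x_p.\;y^{k:U}\,S^1\ldots S^q .
\]
Let $E\vdash y\,t_1\ldots t_q:T'$ be the judgment above the abstractions.
We have $C=E-x_1-\cdots-x_p$ and $T=E(x_1)\to\cdots\to E(x_p)\to T'$. By
unforgetfulness and (G$^+$), all the types held by $E$ are in $\Gm$.

One of them is $U=F_1\to\cdots\to F_q\to T'$, where $F_i$ is the sequence
of the types of $S^i$. By (G$^-$), each $S^i$ contains a derivation of
$t_i$ whose type is in $\Gp$. The types held by its context are held by
$E$, so it is unforgetful. It is approximable by Corollary~\ref{corInv}.
The hypothesis thus holds for every $t_i$, and iterating gives an
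unfolding made of head steps.
\end{proof}

\section{Typing Weakly Normalizing Terms}\label{secTyping}

\subsection{Building a Derivation from an Unfolding}

\begin{prop}\label{propComplete}
A term with an unfolding has an approximable unforgetful derivation.
\end{prop}

\begin{proof}
Let the unfolding of $t$ be
$t_w\to^*h_w=\lambda x_1\ldots x_p.y\,t_{w\cdot1}\ldots t_{w\cdot q}$, for
$w\in W$. Transfers compose, so by Proposition~\ref{propTransfer} we can
fix, for each $w$, a transfer $\phi_w$ from $h_w$ to $t_w$. We also fix a
type variable $\alpha$.

\smallskip\noindent\emph{The finite stages.}
For $w\in W$ and $n\geqslant|w|$, we define a finite derivation $P^n_w$ of
a judgment $C^n_w\vdash t_w:T^n_w$, by induction on $n-|w|$. For
$1\leqslant i\leqslant q$, put
\[
S^i=F_i=\es\quad\text{if }n=|w|,\qquad\qquad
S^i=(2\cdot P^n_{w\cdot i}),\quad F_i=(2\cdot T^n_{w\cdot i})
\quad\text{if }n>|w|,
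\]
and then
\[
U^n_w=F_1\to\cdots\to F_q\to\alpha,\qquad
B^n_w=y^{\code{w}:U^n_w}\,S^1\ldots S^q,\qquad
P^n_w=\phi_w(\lambda x_1\ldots\lambda x_p.B^n_w).
\]
Along with the definition, we check that $B^n_w$ is correct and that its
context $E^n_w$ satisfies:
\begin{equation}\tag{$*$}\label{star}
\text{every entry of $E^n_w$ is of the form $\code{v}\cdot U^n_v$, where
$v\in W$ extends $w$.}
\end{equation}
The types in $B^n_w$ match by the choice of $U^n_w$. Since transfers
preserve contexts, $C^n_{w\cdot i}$ is $E^n_{w\cdot i}$ with some
variables reset. By induction, its entries have the form
$\code{v}\cdot U^n_v$ with $v$ extending $w\cdot i$. So the contexts of
the arguments are disjoint from one another and from that of the head
axiom, whose track is $\code{w}$. Thus $B^n_w$ is correct and \eqref{star}
holds.

\smallskip\noindent\emph{The stages increase.}
We show $P^n_w\leqslant P^{n+1}_w$ by induction on $n-|w|$. Each $S^i$ and
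each $F_i$ grows from stage $n$ to stage $n+1$: trivially if $n=|w|$, and
by the induction hypothesis otherwise. Hence $U^n_w\subseteq U^{n+1}_w$,
and $B^n_w\leqslant B^{n+1}_w$ by \eqref{M}. We conclude by \eqref{M} and
the monotonicity of $\phi_w$.

\smallskip\noindent\emph{The union is unforgetful.}
We drop the superscript to denote unions over $n\geqslant|w|$. By
Lemma~\ref{lemChain}, $P_\epsi$ is an approximable derivation of
$C_\epsi\vdash t:T_\epsi$. Since $\phi_w$ preserves contexts and types,
taking unions gives
\begin{gather*}
U_w=(2\cdot T_{w\cdot1})\to\cdots\to(2\cdot T_{w\cdot q})\to\alpha,\\
T_w=E_w(x_1)\to\cdots\to E_w(x_p)\to\alpha,\qquad
C_w=E_w-x_1-\cdots-x_p .
\end{gather*}
By \eqref{star}, every entry of $E_w$ is of the form $\code{v}\cdot U_v$.
So the pair of sets $\{T_w\mid w\in W\}$ and $\{U_w\mid w\in W\}$
satisfies (G$^+$) and (G$^-$). By maximality, every $T_w$ is in $\Gp$ and
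every $U_w$ is in $\Gm$. In particular, $P_\epsi$ is unforgetful.
\end{proof}

\subsection{The Characterization}

\begin{theorem}[Vial~\cite{Vial16,Vial21}]
For every $t\in\Lambda^{001}$, the following are equivalent:
\begin{enumerate}
\item $t$ is weakly normalizing in $\Lambda^{001}$;
\item $t$ has an approximable unforgetful derivation;
\item $t$ is hereditary head-normalizing.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lemUnfold} and Proposition~\ref{propComplete} give
$1\Rightarrow2$. Proposition~\ref{propSound} gives $2\Rightarrow3$, and
Lemma~\ref{lemUnfold} gives $3\Rightarrow1$.
\end{proof}

\section{Conclusion}

Vial's characterization rests on one property of the finite part of his
system: subject reduction and subject expansion are monotone, and head
steps decrease size. Infinite reductions are needed only in
Lemma~\ref{lemUnfold}, which does not mention types.

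The original development also proves subject reduction and expansion along
infinite reductions, and describes all the quantitative derivations of a
normal form. These results have their own interest. We have not reproved
them, since the characterization does not depend on them. It would be
interesting to know whether the same construction also shortens the proofs
of related characterizations, such as that of hereditary
permutators~\cite{Vial19}.

\begin{thebibliography}{99}\small

\bibitem{Carvalho} D.~de Carvalho.
\emph{S\'emantiques de la logique lin\'eaire et temps de calcul}.
PhD thesis, Universit\'e Aix-Marseille II, 2007.

\bibitem{CDL1} R.~Cerda and U.~Dal Lago.
Staying productive under the palm trees: on graded coeffect typing in the
tropical semiring. arXiv:2608.02596, 2026.

\bibitem{CDL2} R.~Cerda and U.~Dal Lago.
Graded intersection types. arXiv:2611.17127, 2026.

\bibitem{CV} R.~Cerda and L.~Vaux Auclair.
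Finitary simulation of infinitary $\beta$-reduction via Taylor expansion,
and applications. \emph{Logical Methods in Computer Science}, 19(4), 2023.
arXiv:2211.05608.

\bibitem{CD} M.~Coppo and M.~Dezani-Ciancaglini.
An extension of the basic functionality theory for the $\lambda$-calculus.
\emph{Notre Dame Journal of Formal Logic}, 21(4), 1980.

\bibitem{CDV} M.~Coppo, M.~Dezani-Ciancaglini and B.~Venneri.
Principal type schemes and $\lambda$-calculus semantics.
In \emph{To H.~B.~Curry: Essays on Combinatory Logic, Lambda Calculus and
Formalism}. Academic Press, 1980.

\bibitem{Gardner} P.~Gardner.
Discovering needed reductions using type theory. In \emph{TACS}, 1994.

\bibitem{KKSV} R.~Kennaway, J.~W.~Klop, M.~R.~Sleep and F.-J.~de Vries.
Infinitary lambda calculus.
\emph{Theoretical Computer Science}, 175(1), 1997.

\bibitem{Mazza} D.~Mazza.
An infinitary affine lambda-calculus isomorphic to the full
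lambda-calculus. In \emph{LICS}, 2012.

\bibitem{MPV} D.~Mazza, L.~Pellissier and P.~Vial.
Polyadic approximations, fibrations and intersection types.
In \emph{POPL}, 2018.

\bibitem{Tatsuta} M.~Tatsuta.
Types for hereditary head normalizing terms. In \emph{FLOPS}, 2008.

\bibitem{Vial16} P.~Vial.
Infinitary intersection types as sequences: a new answer to Klop's
question. arXiv:1610.06409, 2016. Conference version in \emph{LICS}, 2017.

\bibitem{Vial19} P.~Vial.
Sequence types for hereditary permutators. In \emph{FSCD}, 2019.

\bibitem{Vial21} P.~Vial.
Sequence types and infinitary semantics. arXiv:2102.07515, 2021.

\end{thebibliography}
\end{document}
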